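# FAMILIES OF SUBMODULES WITH RADICAL ANNIHILATORS, AND THE FINITENESS OF F-STABLE SUBMODULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enescu and Hochster proved a finiteness theorem for families of submodules of a finitely generated module over an excellent local ring, when the family is closed under sum and intersection and the quotients have radical annihilators. We prove a stronger statement, over every Noetherian local ring, by one localization and Nakayama's lemma. We then deduce, without the theory of F-modules, that the local cohomology of an F-pure local ring has finitely many Frobenius stable submodules. This includes F-pure Gorenstein rings and face rings.

## 1. INTRODUCTION

Rings are assumed to be commutative and Noetherian, with $1$, and $p$ is a prime number. When $(R,m)$ is a local ring of characteristic $p$, Frobenius induces an operator $F$ on each module $H^i_m(R)$. An $R$-submodule carried into itself by $F$ is *F-stable*, and $R$ is *FH-finite* if every $H^i_m(R)$ has finitely many F-stable submodules.

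Enescu and Hochster [EH] showed that F-pure Gorenstein local rings are FH-finite. They derived this from their main theorem, [EH, Theorem (3.1)], which does not involve the characteristic. Let $M$ be a finitely generated module over an excellent local ring, and let $\mathcal N$ be a family of submodules, closed under sum and intersection, with every $\operatorname{Ann}(M/N)$ radical. The theorem says that $\mathcal N$ cannot contain infinitely many $N$ for which the minimal primes of the modules $M/N$ are mutually incomparable. It follows that the set of annihilators is finite if it is closed under primary decomposition.

The object of this paper is a simpler proof of that theorem. In §3 we show that for any sequence of proper submodules $N_k\in\mathcal N$, some prime is a minimal prime of infinitely many $M/N_k$. The ring need not be excellent. The proof uses only the elementary facts in Discussion (2.1).

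The proof in [EH] inducts on the dimension, passes to the completion, uses Noetherian induction to make infinite subfamilies intersect in $0$, discards terms according to the heights of their minimal primes, and applies Chevalley's lemma. Two of its ideas are retained here: localizing at a prime that lies in infinitely many supports, and comparing a sum of finite intersections with $m^2M$. The new point is that these intersections need not be pushed into $m^2M$. It is enough that they stabilize modulo $m^2M$, which is automatic. All the steps just listed then become unnecessary.

Several other proofs are known for special cases or consequences. Sharp [Sh] independently obtained Theorem (3.4) below. Schwede and Tucker [ST, Theorem 4.2] treated systems of prime ideals in excellent local rings. They also work modulo $m^2$, and they use completion, the Cohen structure theorem and a double induction. For compatible ideals in Frobenius split local rings, finiteness follows from the multiplicity bound of Huneke and Watanabe [HW, Remark 3.4], even without excellence [DT, §3.4]. These last arguments give numerical bounds, which ours does not, but they do not address the general theorem on submodules. I know of no earlier proof of that theorem, or of Corollary (3.2), for arbitrary local rings.

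In §4 we deduce that an anti-nilpotent Artinian module has finitely many F-stable submodules. In [EH, Theorem (4.11)] this rests on the F-module theory of [Ly] and [Ho]; here it is proved directly. An argument of Ma [Ma] then recovers his theorem that all F-pure local rings are FH-finite. Face rings are treated in §5.

## 2. NOTATION AND CONVENTIONS

**Discussion 2.1: supports.** If $M$ is finitely generated, $\operatorname{Supp}M$ is the set of primes containing $\operatorname{Ann}M$. Its minimal elements are the *minimal primes* of $M$. For $N\subseteq M$, the primes called minimal primes of $N$ in [EH, (3.1)] are those of $M/N$.

We count the unit ideal as radical. A set of radical ideals is *closed under primary decomposition* if it contains the minimal primes of each of its members.

Localization commutes with finite sums and finite intersections of submodules, and with annihilators of finitely generated modules. It takes radical ideals to radical ideals. Since primes have finite height, every nonempty set of primes has a minimal element.

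**Discussion 2.2: Matlis duality.** Let $(R,m)$ be local, let $E$ be the injective hull of $R/m$, and write $W^\vee=\operatorname{Hom}_R(W,E)$. We use the following standard facts; see [BH, §§3.2, 3.5].

The modules $H^i_m(R)$ are Artinian, $H^i_m(R)\cong H^i_m(\widehat R)$, and $\operatorname{Hom}_R(E,E)=\widehat R$. An Artinian $R$-module is an $\widehat R$-module, and its submodules and homomorphisms are the same over both rings.

If $R$ is complete, $(-)^\vee$ is an exact anti-equivalence between Artinian and finitely generated modules, and it preserves annihilators. For $W$ Artinian and $V\subseteq W$, put $V^\perp=(W/V)^\vee\subseteq W^\vee$. Then $V\mapsto V^\perp$ is a bijection on submodules that interchanges sum and intersection, and $W^\vee/V^\perp\cong V^\vee$. In particular, a submodule of $E$ is determined by its annihilator.

**Discussion 2.3: Frobenius actions.** Let $R$ be local of characteristic $p$. An *$R\{F\}$-module* is an $R$-module $W$ with an additive map $F:W\to W$ such that $F(ru)=r^pF(u)$. If $W$ is Artinian over $R$, this identity also holds for $r\in\widehat R$, because $u$ and $F(u)$ are killed by a power of $m$. So completing $R$ does not change the F-stable submodules of $W$. In what follows, "Artinian" always means Artinian over $R$.

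**Discussion 2.4: purity.** Let $S$ denote $R$ viewed as an $R$-algebra through Frobenius. The ring $R$ is *F-pure* if $X\to S\otimes_RX$ is injective for every $R$-module $X$.

Suppose that $(R,m)$ is F-pure. Then $E\to S\otimes_RE$ has a left inverse, since $E$ is an injective module. By adjointness this gives an $R$-linear map $\tau:S\to\operatorname{Hom}_R(E,E)=\widehat R$ with $\tau(1)=1$.

Let $H=H^i_m(R)$. As groups, $H^i_m(S)$ and $H^i_m(\widehat R)$ are both $H$, so $\tau$ induces an additive map $T:H\to H$. For $r\in R$, the $R$-linear map $R\to S$ given by $a\mapsto ra^p$ induces $u\mapsto rF(u)$ on local cohomology. Its composite with $\tau$ is $a\mapsto \tau(r)a$. Therefore
$$T\bigl(rF(u)\bigr)=\tau(r)u\qquad(r\in R,\ u\in H).\tag{$\dagger$}$$
Taking $r=1$ shows that $F$ is injective on $H$.

## 3. RADICAL ANNIHILATORS AND THE FH-FINITE PROPERTY FOR F-PURE GORENSTEIN RINGS

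We begin with the main theorem, in which the characteristic is arbitrary. Parts (a) and (b) are the two assertions of [EH, Theorem (3.1)], with the hypothesis of excellence removed.

**Theorem 3.1.** *Let $M$ be a finitely generated module over a local ring $(R,m)$, and let $\mathcal N$ be a family of submodules of $M$ such that*

1. *$N+N'\in\mathcal N$ for all $N,N'\in\mathcal N$,*
2. *$N\cap N'\in\mathcal N$ for all $N,N'\in\mathcal N$, and*
3. *$\operatorname{Ann}_R(M/N)$ is radical for all $N\in\mathcal N$.*

*If $N_1,N_2,\ldots$ are proper submodules belonging to $\mathcal N$, then some prime is a minimal prime of $M/N_k$ for infinitely many $k$. Consequently:*

*(a) There is no infinite subfamily of $\mathcal N$ in which, for any two distinct members $N$ and $N'$, the minimal primes of $M/N$ are incomparable with those of $M/N'$.*

*(b) If $\{\operatorname{Ann}_R(M/N):N\in\mathcal N\}$ is closed under primary decomposition, then it is finite.*

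**Proof.** Call a prime *recurrent* if it lies in $\operatorname{Supp}(M/N_k)$ for infinitely many $k$. Since $m$ is recurrent, there is a minimal recurrent prime $P$. It suffices to show that $P$ kills $(M/N_k)_P$ for all large $k$, for then $P$ is a minimal prime of $M/N_k$ whenever $k$ is large and $(M/N_k)_P\ne0$. Conditions (1)–(3) survive localization at $P$. So we may assume that $m$ is the only recurrent prime, and must show that $mM\subseteq N_k$ for all large $k$.

Fix $j\geq1$. Since $M/m^2M$ has finite length, the modules $(N_j\cap\cdots\cap N_t)+m^2M$ stabilize as $t$ increases. Choose $t$ giving the stable value, and put $D_j=N_j\cap\cdots\cap N_t\in\mathcal N$. Then
$$D_j\subseteq N_k+m^2M\qquad\text{for all }k\ge j.\tag{$*$}$$

Let $D=\sum_{j\ge1}D_j$. As $M$ is Noetherian, $D=D_1+\cdots+D_n$ for some $n$, so $D\in\mathcal N$. A prime $Q\ne m$ is not recurrent, so $(D_j)_Q=M_Q$ for large $j$, and hence $D_Q=M_Q$. Thus the radical ideal $\operatorname{Ann}_R(M/D)$ is $m$ or $R$. By $(*)$,
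$$mM\subseteq D_1+\cdots+D_n\subseteq N_k+m^2M\qquad\text{for all }k\ge n.$$
For such $k$ we have $m(M/N_k)=m^2(M/N_k)$, and Nakayama's lemma gives $m(M/N_k)=0$, as required.

Part (a) follows, since any infinite subfamily has two members whose quotients share a minimal prime. In (b), each annihilator is an intersection of prime annihilators. There are only finitely many of the latter, because a module whose annihilator is prime has no other minimal prime. ∎

The case $M=R$ of (b) gives:

**Corollary 3.2.** *In any local ring, a set of radical ideals that is closed under sum, intersection and primary decomposition has finitely many members.* ∎

**Remark 3.3.** The set of all radical ideals of $\mathbb Z$ shows that locality is needed. Closure under primary decomposition is also needed in (b): if $f_1,f_2,\ldots$ are non-associate prime elements of $K[[x,y]]$, where $K$ is a field, the ideals $(f_1\cdots f_k)$ form an infinite family satisfying (1)–(3).

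The next two results are [EH, Theorems (3.6) and (3.7)]; the first is also due to Sharp [Sh]. They are deduced from Theorem (3.1) as in [EH].

**Theorem 3.4 (Sharp, Enescu–Hochster).** *Let $R$ be local of characteristic $p$, and let $W$ be an Artinian $R\{F\}$-module on which $F$ is injective. The annihilators of the F-stable submodules of $W$ form a finite set of radical ideals, which consists of all intersections of its prime members.*

**Proof.** Let $V$ be F-stable, with annihilator $I$. If $r^p\in I$, then $F(rV)=r^pF(V)=0$, so $rV=0$. Hence $I$ is radical. A minimal prime of $I$ has the form $I:f$, and this is the annihilator of the F-stable submodule $fV$. So the set of annihilators is closed under primary decomposition. It is closed under intersection because $\operatorname{Ann}(V+V')=\operatorname{Ann}V\cap\operatorname{Ann}V'$.

To prove finiteness we may assume that $R$ is complete, since $\operatorname{Ann}_RV=R\cap\operatorname{Ann}_{\widehat R}V$. By (2.2), the submodules $V^\perp\subseteq W^\vee$ with $V$ F-stable are closed under sum and intersection, and $\operatorname{Ann}(W^\vee/V^\perp)=\operatorname{Ann}V$. Now apply Theorem (3.1b). ∎

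**Theorem 3.5 (Enescu–Hochster).** *Let $(R,m)$ be an F-pure local ring of dimension $d$ that is quasi-Gorenstein, i.e., $H^d_m(R)\cong E$. Then $H^d_m(R)$ has finitely many F-stable submodules. In particular, F-pure Gorenstein local rings are FH-finite.*

**Proof.** By (2.4), $F$ is injective on $H^d_m(R)$. By Theorem (3.4), applied over $\widehat R$, its F-stable submodules have finitely many annihilators in $\widehat R$. By (2.2), each is determined by its annihilator. If $R$ is Gorenstein, the other local cohomology modules vanish. ∎

## 4. ANTI-NILPOTENT MODULES AND F-PURE RINGS

In this section $(R,m)$ is local of characteristic $p$. Finiteness of the number of submodules will come from finite length together with finiteness of Hom sets. This plan is taken from the work of Lyubeznik [Ly] and Hochster [Ho] on F-modules, and of Blickle and Böckle [BB] on Cartier modules. Theorem (3.4) lets us carry it out on Artinian modules directly.

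**Definition 4.1.** Following [EH], an $R\{F\}$-module $W$ is *anti-nilpotent* if $F$ is injective on $W/V$ for every F-stable $V\subseteq W$.

This property passes to F-stable submodules and to quotients by them. It also implies that $F(W)$ spans $W$ over $R$, since $F$ is both zero and injective on the quotient of $W$ by that span.

**Proposition 4.2.** *An anti-nilpotent Artinian $R\{F\}$-module $W$ has finite length over $R\{F\}$.*

**Proof.** We may assume that $R$ is complete, and only the ascending chain condition needs proof. Let $V_1\subseteq V_2\subseteq\cdots$ be F-stable, with union $V$. The ideals $\operatorname{Ann}(V/V_j)$ increase with $j$, so after dropping initial terms they all equal one ideal $I$. We must show that $I=R$.

Fix $j$. The ideals $\operatorname{Ann}(V_i/V_j)$ decrease with $i$ and have intersection $I$. They take finitely many values, by Theorem (3.4) applied to $W/V_j$. Hence $\operatorname{Ann}(V_i/V_j)=I$ for all large $i$.

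Suppose that $I$ has a minimal prime $P$. For an Artinian module $U$ killed by $I$, let $\ell(U)$ be the length of $(U^\vee)_P$ over $R_P$. This is finite, additive on short exact sequences, and positive when $\operatorname{Ann}U=I$. So for every $j$ there is $i>j$ with
$$\ell(V/V_i)=\ell(V/V_j)-\ell(V_i/V_j)<\ell(V/V_j).$$
This is impossible for nonnegative integers. ∎

**Lemma 4.3.** *Let $U$ and $L$ be Artinian $R\{F\}$-modules such that $F(U)$ spans $U$ over $R$. Then the set $G$ of $R\{F\}$-linear maps $U\to L$ is finite.*

**Proof.** Again we may assume that $R$ is complete. Then $\operatorname{Hom}_R(U,L)\cong\operatorname{Hom}_R(L^\vee,U^\vee)$ is finitely generated, and so is the $R$-span $A$ of $G$. Choose minimal generators $\phi_1,\ldots,\phi_n$ of $A$ from $G$.

Let $\phi=\sum r_i\phi_i$ belong to $G$. For $u\in U$ we have $\phi(F(u))=F(\phi(u))=\sum r_i^p\phi_i(F(u))$. Since $F(U)$ spans $U$,
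$$\phi=\sum r_i^p\phi_i.\tag{$**$}$$
By minimality $r_i^p\equiv r_i \pmod m$, so $r_i\equiv c_i\pmod m$ for some $c_i\in\mathbb F_p$.

The map $\psi=\phi-\sum c_i\phi_i=\sum(r_i-c_i)\phi_i$ also lies in $G$. Applying $(**)$ to it repeatedly gives $\psi=\sum(r_i-c_i)^{p^e}\phi_i\in m^{p^e}A$ for all $e$. By Krull's intersection theorem, $\psi=0$. Thus $G$ is spanned over $\mathbb F_p$ by $\phi_1,\ldots,\phi_n$. ∎

**Theorem 4.4 (Enescu–Hochster).** *An anti-nilpotent Artinian $R\{F\}$-module $W$ has finitely many F-stable submodules.*

**Proof.** By Proposition (4.2) we may induct on the length of $W$ over $R\{F\}$. If $W\neq 0$, choose a simple $R\{F\}$-submodule $L$. By induction applied to $W/L$, finitely many F-stable submodules $U$ contain $L$. Any other F-stable $V$ meets $L$ in $0$. Then $V\oplus L$ is one of these modules $U$, and $V$ is the kernel of an $R\{F\}$-linear map $U\to L$. By Lemma (4.3) there are finitely many such maps. ∎

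The next theorem is from [Ma], as is the argument for anti-nilpotence.

**Theorem 4.5 (Ma).** *If $R$ is F-pure, then every $H^i_m(R)$ is anti-nilpotent, and $R$ is FH-finite.*

**Proof.** Let $V\subseteq H^i_m(R)$ be F-stable, and suppose that $F(u)\in V$. Let $U_e$ be the $R$-span of the elements $F^j(u)$ with $j\ge e$. These submodules form a descending chain in an Artinian module, so there is a least $e\geq 0$ with $F^e(u)\in U_{e+1}$. Write $F^e(u)=\sum_{j>e}r_jF^j(u)$.

If $e\geq1$, applying $T$ and using $(\dagger)$ gives
$$F^{e-1}(u)=\sum_{j>e}\tau(r_j)F^{j-1}(u)\in U_e,$$
contrary to the choice of $e$. Hence $e=0$, and $u\in U_1\subseteq V$. The last assertion follows from Theorem (4.4). ∎

## 5. FACE RINGS

Let $K$ be a field of characteristic $p$, and let $\Delta$ be a finite simplicial complex on the vertices $x_1,\ldots,x_n$. Write $K[\Delta]=K[x_1,\ldots,x_n]/I_\Delta$, where $I_\Delta$ is spanned by the monomials whose support is not a face, and let $m=(x_1,\ldots,x_n)K[\Delta]$. The finiteness assertion of [EH, Theorem (5.1)] was obtained there by computing the local cohomology. It also follows from the F-purity of $K[\Delta]$, which goes back to [HR].

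**Theorem 5.1 (Enescu–Hochster).** *The ring $K[\Delta]_m$ and its completion have anti-nilpotent local cohomology and are FH-finite.*

**Proof.** Let $\lambda:K\to K$ be a $K^p$-linear projection onto $K^p$, followed by the $p$th root. Define an additive map $\theta$ on the polynomial ring by $\theta(cx^a)=\lambda(c)x^{a/p}$ if $p$ divides every entry of $a$, and $\theta(cx^a)=0$ otherwise. Then $\theta(1)=1$ and $\theta(r^ps)=r\theta(s)$.

Since $x^{a/p}$ and $x^a$ have the same support, $\theta(I_\Delta)\subseteq I_\Delta$. So $\theta$ splits Frobenius on $K[\Delta]$, and the rule $s/f^p\mapsto\theta(s)/f$ splits it on $K[\Delta]_m$. This local ring is therefore F-pure, and Theorem (4.5) applies. The statement for the completion follows from (2.2) and (2.3). ∎
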